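\documentclass[11pt, reqno]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Gt}{\widetilde{G}}
\newcommand{\Tt}{\widetilde{T}}
\newcommand{\Yt}{\widetilde{Y}}
\newcommand{\Wt}{\widetilde{W}}
\newcommand{\Jt}{\widetilde{\Gamma}_{0}(4)}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ind}{\mathrm{Ind}_{\widetilde{B}}^{\widetilde{G}}}

\begin{document}
\title[The Shimura Correspondence Over $\Q_2$]{A Short Proof of the Shimura Correspondence for Simply-Laced Double Covers Over $\Q_{2}$}
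\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gt$ be the non-linear double cover of a simple, simply-laced, simply-connected Chevalley group $G$ over $\Q_2$, and let $Z_2$ be the $2$-torsion of the center of $G$. Karasiewicz found a Hecke algebra that governs the genuine unramified principal series of $\Gt$, gave it a Bernstein presentation, and identified it with the Iwahori-Hecke algebra $H$ of $G/Z_2$. We give a short proof of these results. We show, by an explicit formula, that the algebra of scalar-valued genuine $\Gamma_1(4)$-biinvariant functions is the tensor product of $H$ and the genuine group algebra of a finite group. Karasiewicz's isomorphism then follows from Schur's lemma.
\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be the group of $\Q_2$-points of a Chevalley group $\mathbf{G}$ that is simple, simply-laced and simply-connected, with Borel subgroup $\mathbf{B}=\mathbf{T}\mathbf{U}$. We study its non-linear double cover
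\[
1\rightarrow \mu_2\rightarrow \Gt\stackrel{\pr}{\rightarrow}G\rightarrow 1 .
\]
Let $G'$ be the group of $\Q_2$-points of $\mathbf{G}/Z_2$, where $Z_2$ is the $2$-torsion of the center. Let $H$ be the Hecke algebra of $G'$ with respect to an Iwahori subgroup $I'$.

For covers whose degree is prime to the residual characteristic, Savin \cite{S88,S04} obtained a local Shimura correspondence by comparing Iwahori-Hecke algebras. Our cover does not split over an Iwahori subgroup, so another Hecke algebra is needed. One was found by Loke-Savin \cite{LS10b} for $\mathrm{SL}(2,\Q_2)$, by Wood \cite{W14} and Takeda-Wood \cite{TW18} for symplectic groups, and by Karasiewicz \cite{K21} for the groups considered here.

We recall the algebra of \cite{K21}. Write $\Gamma_0(4)$ and $\Gamma_1(4)$ for the groups of elements of $\mathbf{G}(\Z_2)$ that reduce into $\mathbf{B}(\Z/4\Z)$ and $\mathbf{U}(\Z/4\Z)$. The second lifts to a subgroup $\Gamma$ of $\Gt$, and the preimage of the first is $\Jt=M\ltimes\Gamma$, where $M$ is the finite group $\pr^{-1}(\mathbf{T}(\Z))$. Take any irreducible genuine representation $(\tau,E)$ of $M$, inflate it to $\Jt$, and set
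\[
\mathcal{H}=\{f\in C_c^\infty(\Gt,\End(E))\mid f(k_1gk_2)=\tau(k_1)f(g)\tau(k_2)\text{ for }k_1,k_2\in\Jt\}.
\]
We give a new proof of the following two theorems, which are Theorems 6.15, 7.1 and 8.1 of \cite{K21}.

\begin{theorem}\label{Intro1}(See Theorem \ref{HeckeIso}.)
The algebra $\mathcal{H}$ has a Bernstein presentation and is isomorphic to $H$.
\end{theorem}

\begin{theorem}\label{Intro2}(See Theorems \ref{Block} and \ref{Shimura}.)
The smooth $\Gt$-representations generated by their $\tau$-isotypic vectors form the Bernstein component of the unramified principal series attached to $\tau$. This category is equivalent to that of $\mathcal{H}$-modules, and to that of smooth $G'$-representations generated by their $I'$-fixed vectors.
\end{theorem}

The proof in \cite{K21} finds normal forms for the $\Gamma_0(4)$ double cosets and bounds the support of $\mathcal{H}$ by inductive commutator calculations. It builds a basis from an extension of $\tau$ supplied by the theory of real groups \cite{ABPTV07}. It obtains the braid relations through an auxiliary Hecke algebra on $G$ with a second length function. More recently Karasiewicz-Takeda \cite{KT25} treated all $2$-adic fields, in rank at least two. They construct an Iwahori type by parahoric induction and use two models of its Hecke algebra, one of which makes the support easier to bound. Their presentation is complete in types $A_r$, $D_{2r+1}$, $E_6$, $E_7$; a $2$-cocycle remains in type $D_{2r}$ and a normalization in type $E_8$. We work only over $\Q_2$, with one argument for all types.

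Our approach is to leave $\tau$ out until the end. Let $\mathcal{M}$ be the genuine group algebra of $M$, and let $\mathcal{A}$ be the algebra of compactly supported, genuine, $\Gamma$-biinvariant functions $\Gt\to\CC$.

\begin{theorem}\label{Intro3}(See Theorem \ref{Tensor}.)
There is an isomorphism of algebras $\mathcal{M}\otimes H\cong\mathcal{A}$.
\end{theorem}

The usual lift $w_\alpha\in\Gt$ of a reflection has order $8$, and in general it does not centralize $M$. In the genuine group algebra, however, $(w_\alpha+w_\alpha^{-1})/\sqrt2$ has order $2$ and does centralize $M$. These elements give a homomorphism $\sigma$ from the extended affine Weyl group of $G'$ into the units of that algebra. If $e$ is the idempotent of $\Gamma$, the isomorphism of Theorem \ref{Intro3} is
\[
m\otimes T_w\longmapsto 8^{\ell(w)/2}\,m\,e\,\sigma(w)\,e .
\]
The braid and quadratic relations are two cases of one identity, equation (\ref{Key}). No extension of $\tau$, normalization of intertwining operators or auxiliary Hecke algebra on $G$ is needed. The support is found without normal forms or induction.

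Several ideas come from earlier work. The two signs that restrict the support are those of \cite[Propositions 6.4 and 6.7]{K21}, the first being due to Stein \cite{S73}. We organize them in a finite Heisenberg group of the kind used in \cite{S12,KT25}. The definition of $\sigma$ was suggested by \cite[Lemma 6.10]{K21}, where $w_\alpha+w_\alpha^{-1}$ is shown to act by $\pm\sqrt2$ in an extension of $\tau$ that is already known to exist. Similar formulas occur for spin-extended Weyl groups \cite{KN13}, and Lemma \ref{Sigma} is an analog of the way Sergeev \cite{Se99} and Yamaguchi \cite{Y99} split off a Clifford algebra. The four-term sum in the quadratic relation is as in \cite[Proposition 6.11]{K21}. The passage from Theorem \ref{Intro1} to Theorem \ref{Intro2} is the usual one \cite{B76,BK98,K21}.

The paper is organized as follows. Section \ref{Notation} fixes notation and states the classical results that we quote. For Theorems \ref{Intro1} and \ref{Intro3} these are the Steinberg relations and facts about linear groups; no result of \cite{K21} or \cite{KT25} is used anywhere. Section \ref{Splitting} constructs $\Gamma$, Section \ref{Cosets} determines $\mathcal{A}$ as a vector space, and Section \ref{Gamma1} proves Theorem \ref{Intro3}. We deduce Theorem \ref{Intro1} in Section \ref{Gamma0}, and Theorem \ref{Intro2} in Sections \ref{Reps} and \ref{Corr}.

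\section{Notation}\label{Notation}

\subsection{Root System}
Let $\Phi\supset\Phi^+\supset\Delta$ be the roots, positive roots and simple roots of $\mathbf{G}$, and let $\Phi^-=-\Phi^+$. Write $W$ for the Weyl group, $s_\alpha$ for its reflections, $\alpha_0$ for the lowest root and $\varrho$ for the half sum of $\Phi^+$. We identify roots with coroots by the invariant form with $\langle\alpha,\alpha\rangle=2$. The cocharacter lattice of $\mathbf{T}$ is then $Y=\Z\Phi$. Put
\[
\Yt=\{\lambda\in Y\mid \langle\lambda,\alpha\rangle\in2\Z\text{ for all }\alpha\in\Phi\}.
\]
The cocharacter lattice of $\mathbf{T}/Z_2$ is $\frac12\Yt$.

\subsection{Chevalley Group}\label{Chevalley}
A tilde over a subgroup of $G$ denotes its preimage in $\Gt$. Write $\mu_2=\{1,\zeta\}$; \emph{genuine} means that $\zeta$ acts by $-1$. We regard the Hilbert symbol of $\Q_2$ as $\mu_2$-valued. It satisfies $(-1,-1)=\zeta$ and $(2,2)=(2,-1)=1$. For $d\in1+4\Z_2$ we have $(d,u)=\zeta$ exactly when $d\equiv5\pmod 8$ and $u$ has odd valuation.

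The group $\Gt$ is generated by continuous one-parameter subgroups $x_\alpha:\Q_2\to\Gt$ lifting the root subgroups. Those with $\alpha\in\Phi^+$ and $\alpha\in\Phi^-$ generate groups $U$ and $U_-$ on which $\pr$ is injective. Set
\[
w_\alpha(t)=x_\alpha(t)x_{-\alpha}(-t^{-1})x_\alpha(t),\qquad h_\alpha(t)=w_\alpha(t)w_\alpha(-1),\qquad w_\alpha=w_\alpha(1),
\]
so that $w_\alpha(-t)=w_\alpha(t)^{-1}$. The Steinberg relations (\cite[\S6]{S68}, \cite{M69}) are
\begin{gather}
[x_\alpha(t),x_\beta(u)]=\begin{cases}x_{\alpha+\beta}(\pm tu)&\text{if }\alpha+\beta\in\Phi,\\ 1&\text{if }\alpha+\beta\notin\Phi\cup\{0\},\end{cases}\label{S1}\\
w_\alpha x_\beta(u)w_\alpha^{-1}=x_{s_\alpha\beta}(\pm u),\qquad h_\alpha(t)x_\beta(u)h_\alpha(t)^{-1}=x_\beta(t^{\langle\alpha,\beta\rangle}u),\label{S2}\\
h_\alpha(t)h_\alpha(u)=(t,u)h_\alpha(tu),\qquad [h_\alpha(t),h_\beta(u)]=(t,u)^{\langle\alpha,\beta\rangle}.\label{S3}
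\end{gather}
The signs depend only on $\alpha$ and $\beta$, and the one in (\ref{S2}) is the same for $\beta$ and $-\beta$.

Let $\mathcal{W}$ be generated by the $w_\alpha$ with $\alpha\in\Delta$. Since $w_\alpha^2=h_\alpha(-1)^{-1}$ and $w_\alpha^4=\zeta$, it contains $M=\pr^{-1}(\mathbf{T}(\Z))$, and $\mathcal{W}/M=W$. For $n\in\mathcal{W}$ and $\beta\in\Phi$, relation (\ref{S2}) gives $nw_\beta(t)n^{-1}=w_{n\beta}(\pm t)$. Hence
\begin{equation}\label{Conj}
nw_\beta n^{-1}=w_{n\beta}^{\pm1},\qquad nh_\beta(t)n^{-1}=(t,\pm1)h_{n\beta}(t).
\end{equation}

Let $T_1^*$ be generated by the $h_\alpha(t)$ with $\alpha\in\Delta$ and $t\in1+4\Z_2$. For $\lambda=\sum_{\alpha\in\Delta}c_\alpha\alpha\in Y$ put $2^\lambda=\prod h_\alpha(2)^{c_\alpha}$. By (\ref{S3}), $T_1^*$ and $2^Y$ are groups on which $\pr$ is injective. Both are normalized by $\mathcal{W}$, because (\ref{S2}) gives $w_\alpha h_\beta(t)w_\alpha^{-1}=h_\beta(t)h_\alpha(t^{-\langle\alpha,\beta\rangle})$. So (\ref{Conj}) shows that $h_\beta(1+4\Z_2)\subset T_1^*$ and $h_\beta(2^k)=2^{k\beta}$ for every root $\beta$.

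We have $\Tt=MT_1^*2^Y$. By (\ref{S3}), $M$ commutes with $T_1^*$ and $2^Y$, the subgroup $2^{\Yt}$ is central in $\Tt$, and
\begin{equation}\label{Five}
[2^\lambda,h_\alpha(5)]=\zeta^{\langle\lambda,\alpha\rangle}.
\end{equation}
Put $N=\mathcal{W}\ltimes2^Y$ and $N'=\mathcal{W}\ltimes2^{\Yt}$. The group $N'$ normalizes $T_1^*$.

Let $I\subset G$ be the preimage of $\mathbf{B}(\Z/2\Z)$ in $\mathbf{G}(\Z_2)$, and let $\Gamma(4)$ be the kernel of reduction modulo $4$. We use two standard facts about $G$ (see \cite{IM65,BT72}). Each of $I$, $\Gamma_1(4)$, $\Gamma(4)$ has an Iwahori factorization: it is the product of its intersections with the negative root subgroups, the torus and the positive root subgroups. Also, $I\backslash G/I$ is indexed by $N/M=W\ltimes Y$.

\subsection{Affine Weyl Group}
Let $\Wt=N'/M=W\ltimes\Yt$. We form affine root subgroups with $4$ in the role of the uniformizer. For an affine root $a=(\alpha,k)\in\Phi\times\Z$ put
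\[
x_a(t)=x_\alpha(4^kt),\qquad U_a=x_a(\Z_2),\qquad w_a=x_a(1)x_{-a}(-1)x_a(1)=2^{2k\alpha}w_\alpha .
\]
The rule $nU_an^{-1}=U_{na}$ defines an action of $\Wt$ on affine roots, in which $\lambda\in\Yt$ sends $(\alpha,k)$ to $(\alpha,k+\frac12\langle\lambda,\alpha\rangle)$. Thus $\lambda\mapsto\lambda/2$ identifies $\Wt$, together with this action, with the extended affine Weyl group of $G'$. The image of $w_a$ in $\Wt$ is the reflection $s_a$.

We write $(\alpha,k)>0$ if $k>0$, or if $k=0$ and $\alpha\in\Phi^+$. The simple affine roots are $(\alpha_0,1)$ and the $(\alpha,0)$ with $\alpha\in\Delta$. The length $\ell(w)=\ell(w^{-1})$ is the number of $a>0$ with $wa<0$. For dominant $\lambda\in\Yt$ it is $\ell(\lambda)=\langle\lambda,\varrho\rangle$. If $a$ is simple, then $s_a$ permutes the other positive affine roots, and $\ell(s_aw)>\ell(w)$ if and only if $w^{-1}a>0$. Every $w$ is a product of $\ell(w)$ simple reflections and an element of length zero.

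\subsection{The Iwahori-Hecke Algebra}\label{Linear}
The algebra $H$ of the linear group $G'$ has two classical presentations. By Iwahori-Matsumoto \cite[\S3]{IM65} it has a basis $T_w$, $w\in\Wt$, whose element at $w=1$ is the identity, with defining relations
\begin{equation}\label{IM}
T_vT_w=T_{vw}\ \text{ if }\ell(vw)=\ell(v)+\ell(w),\qquad T_{s_a}^2=T_{s_a}+2\ \text{ if $a$ is simple}.
\end{equation}
In particular every $T_w$ is invertible.

Bernstein's presentation (\cite[\S3]{L89}, \cite[\S\S1.7, 1.15]{HKP10}) has generators $f_\alpha=T_{s_\alpha}$ for $\alpha\in\Delta$ and $u_\lambda$ for $\lambda\in\Yt$, where $u_\lambda=2^{-\ell(\lambda)/2}T_\lambda$ if $\lambda$ is dominant. Its defining relations are
\begin{equation}\label{Bernstein}
\begin{gathered}
(f_\alpha-2)(f_\alpha+1)=0,\qquad u_0=1,\qquad u_\lambda u_{\lambda'}=u_{\lambda+\lambda'},\\
f_\alpha f_\beta=f_\beta f_\alpha\ \text{ if }\langle\alpha,\beta\rangle=0,\qquad f_\alpha f_\beta f_\alpha=f_\beta f_\alpha f_\beta\ \text{ if }\langle\alpha,\beta\rangle=-1,\\
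f_\alpha u_\lambda-u_{s_\alpha\lambda}f_\alpha=\frac{u_\lambda-u_{s_\alpha\lambda}}{1-u_{-2\alpha}},
\end{gathered}
\end{equation}
where the fraction stands for a finite geometric sum.

\subsection{The Covering Torus and Principal Series}\label{Torus}
This subsection is used only in Sections \ref{Reps} and \ref{Corr}. For an unramified character $\chi$ of $T=\mathbf{T}(\Q_2)$, let $i(\chi)$ be the $\Tt$-representation induced from the representation $\tau\otimes1\otimes\chi$ of $M\times T_1^*\times2^{\Yt}$. This is the representation $i(\chi)=i(1)\otimes\chi$ of \cite{LS10a,K21}. The unramified principal series are the normalized induced representations $\Ind i(\chi)$.

We write $q:V\to V_U$ for the map from a smooth $\Gt$-representation to its $U$-coinvariants. If $V$ is irreducible, then $V_U$ is finitely generated over $\Tt$. Frobenius reciprocity reads $\Hom_{\Gt}(V,\Ind\rho)=\Hom_{\Tt}(V_U,\delta^{1/2}\rho)$, where the modular character $\delta$ is unramified.

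The uniqueness of cuspidal support and the Bernstein decomposition hold for every finite central extension of a reductive $p$-adic group (\cite{BD84}; see \cite[Theorem 1.1]{FP21} and \cite[\S3]{KS22}). For an irreducible smooth $\Tt$-representation $\rho$ they give the following.
\begin{itemize}
\item[(B1)] Each irreducible subquotient of $\Ind\rho$ embeds in $\Ind\rho'$ for some $\mathcal{W}$-conjugate $\rho'$ of $\rho$.
\item[(B2)] Let $\mathfrak{s}$ be the set of irreducible subquotients of the $\Ind(\rho\otimes\chi)$, with $\chi$ unramified. Every smooth $\Gt$-representation is a direct sum $V_1\oplus V_2$, where all irreducible subquotients of $V_1$ lie in $\mathfrak{s}$ and none of those of $V_2$ do.
\end{itemize}

\section{Splitting}\label{Splitting}

In this section we lift $\Gamma_1(4)$ to $\Gt$ and factor the lift with respect to every positive system. We begin with a well-known identity (compare \cite[Proposition 2.7]{S73}).

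\begin{lemma}\label{RankOne}
If $u\neq0$ and $d=1+tu\neq0$, then
\[
x_\alpha(t)x_{-\alpha}(u)=(d,u)\,x_{-\alpha}(u/d)\,h_\alpha(d)\,x_\alpha(t/d).
\]
\end{lemma}

\begin{proof}
By (\ref{S3}) and the definitions,
\begin{align*}
(d,u)h_\alpha(d)&=h_\alpha(d/u)h_\alpha(1/u)^{-1}=w_\alpha(d/u)w_\alpha(-1/u)\\
&=x_\alpha(d/u)\,x_{-\alpha}(-u/d)\,x_\alpha(t)\,x_{-\alpha}(u)\,x_\alpha(-1/u).
\end{align*}
Now use $x_\alpha(-d/u)h_\alpha(d)x_\alpha(1/u)=h_\alpha(d)x_\alpha(t/d)$, which follows from (\ref{S2}).
\end{proof}

In particular, for every affine root $a=(\alpha,k)$,
\begin{equation}\label{Stein}
x_a(2)x_{-a}(2)=\zeta\,x_{-a}(2/5)\,h_\alpha(5)\,x_a(2/5),\qquad\text{where }2/5\equiv2\pmod 4 .
\end{equation}

Put $\Gamma_\alpha=x_\alpha(\Z_2)$ for $\alpha\in\Phi^+$ and $\Gamma_\alpha=x_\alpha(4\Z_2)$ for $\alpha\in\Phi^-$. Let $\Gamma$ be the group generated by $T_1^*$ and the $\Gamma_\alpha$, or equivalently by $T_1^*$ and the $U_a$ with $a>0$. For a positive system $P\subset\Phi$, relation (\ref{S1}) implies that $\Gamma_P=\prod_{\alpha\in P}\Gamma_\alpha$ is a group, and that the product may be taken in any order \cite[Lemmas 17 and 18]{S68}.

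\begin{theorem}\label{Factor}
For every positive system $P$ we have $\Gamma=\Gamma_{-P}T_1^*\Gamma_P$. The map $\pr:\Gamma\to\Gamma_1(4)$ is an isomorphism.
\end{theorem}

\begin{proof}
We vary $P$, as Bruhat-Tits do in \cite[\S6.4]{BT72}. Let $\alpha\in\Phi$, $x_\alpha(t)\in\Gamma_\alpha$ and $1\neq x_{-\alpha}(u)\in\Gamma_{-\alpha}$. Then $tu\in4\Z_2$, and $tu\in8\Z_2$ if $u$ has odd valuation. So $(1+tu,u)=1$. Since $T_1^*$ normalizes $\Gamma_{\pm\alpha}$, Lemma \ref{RankOne} for $\alpha$ and $-\alpha$ gives
\[
\Gamma_\alpha T_1^*\Gamma_{-\alpha}=\Gamma_{-\alpha}T_1^*\Gamma_\alpha .
\]
Therefore the set $\Gamma_{-P}T_1^*\Gamma_P$ does not change when a simple root of $P$ is replaced by its negative, and so it is independent of $P$. It is then stable under left multiplication by $T_1^*$ and by every $\Gamma_\alpha$, so it equals $\Gamma$.

Take $P=\Phi^+$. The map $\pr$ carries the three factors bijectively onto those of the Iwahori factorization of $\Gamma_1(4)$, in which expressions are unique. This proves the second claim.
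\end{proof}

Thus $\Gamma$ is compact and of index two in $\widetilde{\Gamma}_1(4)$, hence open. It is normalized by $M$. Since $\Gamma_0(4)=\mathbf{T}(\Z)\ltimes\Gamma_1(4)$, we get $\Jt=M\ltimes\Gamma$.

\begin{corollary}\label{Distinct}
The double cosets $\Gamma n\Gamma$, $n\in N'$, are pairwise distinct, and $|\Gamma n\Gamma/\Gamma|=4^{\ell(n)}$.
\end{corollary}

\begin{proof}
Theorem \ref{Factor} for $P=n^{-1}\Phi^+$ gives
\[
n\Gamma n^{-1}=\prod_{\alpha\in\Phi^-}n\Gamma_{n^{-1}\alpha}n^{-1}\cdot T_1^*\cdot\prod_{\alpha\in\Phi^+}n\Gamma_{n^{-1}\alpha}n^{-1}.
\]
So $\Gamma\cap n\Gamma n^{-1}$ and its volume can be computed one coordinate at a time in the big cell $U_-\Tt U$. Each $a>0$ with $n^{-1}a<0$ contributes a factor $4$ to its index in $\Gamma$, which is therefore $4^{\ell(n)}$.

If $n'\in N'\cap\Gamma n\Gamma$, then $n'=mn$ with $m\in M$, by the description of $I\backslash G/I$. As $m$ normalizes $\Gamma$, the set $m\Gamma\subset U_-mT_1^*U$ meets $n\Gamma n^{-1}\subset U_-T_1^*U$. Hence $m\in M\cap T_1^*=1$.
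\end{proof}

\section{$\Gamma_1(4)$ double cosets}\label{Cosets}

Let $\mathcal{D}$ be the convolution algebra of compactly supported genuine complex measures on $\Gt$. We write $g\in\Gt$ also for the element $\frac12(\delta_g-\delta_{\zeta g})$ of $\mathcal{D}$, so that $\zeta=-1$ in $\mathcal{D}$. For a compact subgroup $K$ put $e_K=\int_Kk\,dk\in\mathcal{D}$, where $dk$ has mass one, and put $e=e_\Gamma$. The algebra of the introduction is $\mathcal{A}=e\mathcal{D}e$. It is spanned by the elements $ege$. Let $\mathcal{M}\subset\mathcal{N}$ be the spans of $M\subset N'$ in $\mathcal{D}$.

\begin{proposition}\label{Basis}
The map $x\mapsto exe$ is a linear bijection $\mathcal{N}\to\mathcal{A}$.
\end{proposition}

We first set up a finite Heisenberg group. The lift $\Gamma(4)^*\subset\Gamma$ of $\Gamma(4)$ is normal in $\Gamma$. It is generated by $T_1^*$ and all the $x_\alpha(4\Z_2)$, so it is also normalized by $\mathcal{W}$. Hence it is normalized by each $z_\alpha=x_\alpha(2)$, which is $\mathcal{W}$-conjugate to an element of $\Gamma$. Let $Q$ be generated by $\Gamma(4)^*$ and the $z_\alpha$, $\alpha\in\Phi$. By (\ref{S1}) and (\ref{Stein}), in $Q/\Gamma(4)^*$ we have
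\[
z_\alpha^2=1,\qquad z_\alpha z_{-\alpha}=\zeta z_{-\alpha}z_\alpha,\qquad z_\alpha z_\beta=z_\beta z_\alpha\quad(\beta\neq-\alpha).
\]
For $A\subset\Phi^-$ put $z_A=\prod_{\alpha\in A}z_\alpha$, in any order. Recall that $z_\alpha\in\Gamma$ for $\alpha\in\Phi^+$. So for each $z\in Q$ there is an $A$ with $ez=\pm ez_A$ and $ze=\pm z_Ae$. Moreover,
\begin{equation}\label{Sign}
z_{-\alpha}z_Ae=-z_Ae\quad\text{and}\quad ez_Az_{-\alpha}=-ez_A\qquad\text{for }\alpha\in A.
\end{equation}

\begin{proof}[Proof of Proposition \ref{Basis}]
The map is injective by Corollary \ref{Distinct}. The Iwahori factorization gives $\widetilde{I}=\Gamma QM=MQ\Gamma$, so $\Gt=\Gamma QNQ\Gamma$. Thus $\mathcal{A}$ is spanned by the elements
\[
X=e\,z\,n\,z_B\,e\qquad(z\in Q,\ n\in N,\ B\subset\Phi^-).
\]
Suppose $X\neq0$. We show that $X=\pm ene$ and $n\in N'$.

By (\ref{S2}), conjugation by an element of $N$ takes a pair $z_\beta,z_{-\beta}$ to a pair of the form
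\[
x_\gamma(\pm2^{1+k}),\quad x_{-\gamma}(\pm2^{1-k})\qquad(\gamma\in\Phi,\ k\in\Z).
\]
Such a pair has two evident properties:
\begin{itemize}
\item[(i)] the first member lies in $Q$, or the second lies in $\Gamma(4)^*$;
\item[(ii)] at least one member lies in $\Gamma$.
\end{itemize}

Let $\beta\in B$. If $nz_{-\beta}n^{-1}\in\Gamma(4)^*$, then $ezn=eznz_{-\beta}$, and (\ref{Sign}) gives $X=-X$. So $nz_\beta n^{-1}\in Q$ by (i). Hence $nz_Bn^{-1}\in Q$, and $X=\pm ez_Ane$ for some $A\subset\Phi^-$.

Let $\alpha\in A$. If $n^{-1}z_{-\alpha}n\in\Gamma$, then $ne=z_{-\alpha}ne$, and again $X=-X$. So $n^{-1}z_\alpha n\in\Gamma$ by (ii). Hence $X=\pm ene$.

Finally, if $n\notin N'$, then (\ref{Five}) provides a root $\alpha$ with $nh_\alpha(5)n^{-1}\in\zeta T_1^*$. This would give $ene=enh_\alpha(5)e=-ene$.
\end{proof}

\section{The $\Gamma_1(4)$ Hecke Algebra}\label{Gamma1}

In this section we prove that $\mathcal{A}\cong\mathcal{M}\otimes H$. We start with the undeformed statement, $\mathcal{N}\cong\mathcal{M}\otimes\CC[\Wt]$.

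\begin{lemma}\label{Sigma}
There is a homomorphism $\sigma:\Wt\to\mathcal{N}^\times$ such that
\[
\sigma(\lambda)=2^\lambda\quad\text{and}\quad\sigma(s_a)=\frac{w_a+w_a^{-1}}{\sqrt2}
\]
for all $\lambda\in\Yt$ and all affine roots $a$. Its image commutes with $M$. If $n\in N'$ represents $w$, then $\sigma(w)\in\mathcal{M}^\times n$.
\end{lemma}

\begin{proof}
For $\alpha\in\Phi$ put $\sigma_\alpha=(w_\alpha+w_\alpha^{-1})/\sqrt2$. Since $w_\alpha^4=-1$, we have $w_\alpha^2+w_\alpha^{-2}=0$, so $\sigma_\alpha^2=1$. The sign in the exponent in (\ref{Conj}) has no effect on $\sigma_{n\beta}$, so
\[
n\sigma_\beta=\sigma_{n\beta}\,n\qquad(n\in\mathcal{W}).
\]
Taking $n\in M$ shows that $\sigma_\beta$ commutes with $M$. Taking $n=w_\alpha^{\pm1}$ with $\alpha\in\Delta$ and adding gives $\sigma_\alpha\sigma_\beta\sigma_\alpha=\sigma_{s_\alpha\beta}$. For simple roots $\alpha$ and $\beta$ it follows that $\sigma_\alpha$ and $\sigma_\beta$ commute if $\langle\alpha,\beta\rangle=0$, and that $\sigma_\alpha\sigma_\beta\sigma_\alpha=\sigma_{\alpha+\beta}=\sigma_\beta\sigma_\alpha\sigma_\beta$ if $\langle\alpha,\beta\rangle=-1$. These are the Coxeter relations. So we get a homomorphism $\sigma$ on $W$, and by conjugation $\sigma(s_\alpha)=\sigma_\alpha$ for all $\alpha\in\Phi$.

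Since $w_\alpha^{\pm1}2^\lambda=2^{s_\alpha\lambda}w_\alpha^{\pm1}$, we can extend $\sigma$ to $W\ltimes\Yt$ by $\sigma(\lambda)=2^\lambda$. For $a=(\alpha,k)$ we have $w_a^{\pm1}=2^{2k\alpha}w_\alpha^{\pm1}$, which gives the formula for $\sigma(s_a)$. As $N'$ normalizes $\mathcal{M}$, the last claim can be checked on generators. There it holds because $\sigma_\alpha w_\alpha^{-1}=(1+w_\alpha^{-2})/\sqrt2\in\mathcal{M}$ has the inverse $(1+w_\alpha^{2})/\sqrt2$.
\end{proof}

\begin{theorem}\label{Tensor}
Put $S_w=8^{\ell(w)/2}e\sigma(w)e$. The map $m\otimes T_w\mapsto mS_w$ is an isomorphism of algebras $\mathcal{M}\otimes H\to\mathcal{A}$.
\end{theorem}

\begin{proof}
By Lemma \ref{Sigma}, the $\sigma(w)$ form a basis of $\mathcal{N}$ as a left $\mathcal{M}$-module. Also $\mathcal{M}$ commutes with $e$ and with every $\sigma(w)$. So the map is bijective by Proposition \ref{Basis}, and it remains to check the relations (\ref{IM}) for the $S_w$. Note that $\sigma(w)$ is a linear combination of representatives of $w$, so that $e_{U_a}\sigma(w)=\sigma(w)e_{U_{w^{-1}a}}$.

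Let $a=(\alpha,k)$ be simple, so that $U_a=\Gamma_\alpha$. Put $s=s_a$, and let $n=w_a^{\pm1}$. By Theorem \ref{Factor} we can factor $\Gamma$ with $\Gamma_\alpha$ as the last factor. Conjugation by $n$ takes all the other factors into $\Gamma$, because $s$ permutes the positive affine roots other than $a$. Thus $\Gamma=KU_a$ with $K=\Gamma\cap n^{-1}\Gamma n$, and $ene=ene_Ke_{U_a}=ene_{U_a}$. Adding over the two choices of $n$ gives $e\sigma(s)e=e\sigma(s)e_{U_a}$. Therefore
\begin{equation}\label{Key}
e\sigma(s)e\cdot e\sigma(w)e=e\,\sigma(sw)\,e_{U_{w^{-1}a}}\,e\qquad\text{for all }w\in\Wt .
\end{equation}

If $\ell(sw)>\ell(w)$, then $U_{w^{-1}a}\subset\Gamma$, and (\ref{Key}) says that $S_sS_w=S_{sw}$. If $\ell(v)=0$, then the representatives of $v$ normalize $\Gamma$, so $S_vS_w=S_{vw}$. These two cases imply the first relation in (\ref{IM}).

Now take $w=s$ in (\ref{Key}). Since $x_{-a}(4\Z_2)\subset\Gamma$, we get
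\[
S_s^2=8\,e\,e_{U_{-a}}\,e=2\sum_{t\in\{0,1,-1,2\}}e\,x_{-a}(t)\,e .
\]
The summand for $t=0$ is $e$. The summands for $t=\mp1$ are $ew_a^{\pm1}e$, because $w_a^{\pm1}=x_a(\pm1)x_{-a}(\mp1)x_a(\pm1)$. The summand for $t=2$ equals its own negative by (\ref{Stein}). Hence
\[
S_s^2=2e+2e(w_a+w_a^{-1})e=2e+S_s .\qedhere
\]
\end{proof}

\section{The $\Jt$ Hecke Algebra}\label{Gamma0}

We now bring in $\tau$. Convolution in $\mathcal{H}$ is taken with respect to the Haar measure that gives $\Jt$ volume one.

\begin{theorem}\label{HeckeIso}
There is an isomorphism of algebras $\phi:H\to\mathcal{H}$ such that $\phi(T_w)$ has support $\Jt n\Jt$, where $n\in N'$ represents $w$. Thus $\mathcal{H}$ is presented by the generators $\phi(f_\alpha)$, $\phi(u_\lambda)$ and the Bernstein relations (\ref{Bernstein}). For $\alpha\in\Delta$ and dominant $\lambda\in\Yt$, the generators are determined by
\begin{equation}\label{Values}
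\phi(f_\alpha)(w_\alpha)=\tfrac12\bigl(1+\tau(w_\alpha^2)\bigr),\qquad\phi(u_\lambda)(2^\lambda)=2^{-\langle\lambda,\varrho\rangle}\,\mathrm{id}_E .
\end{equation}
\end{theorem}

\begin{proof}
Consider the idempotent $p=|M|^{-1}\sum_{m\in M}\tau(m)\otimes m$ of $\End(E)\otimes\mathcal{M}$. If $\rho$ is an irreducible genuine representation of $M$, then $p$ acts on $E\otimes\rho$ as the projection onto the $M$-invariants. By Schur's lemma these form a line if $\rho\cong\tau^\vee$ and vanish otherwise. Hence $p\neq0$ and $p(\End(E)\otimes\mathcal{M})p=\CC p$.

Identify $f\in\mathcal{H}$ with the measure $f\,dg\in\End(E)\otimes\mathcal{D}$. The transformation law of $f$ says that this element is fixed by left and right multiplication by $\tau(k)\otimes k$, for all $k\in M\ltimes\Gamma$. So Theorem \ref{Tensor} gives
\[
\mathcal{H}=p(\End(E)\otimes\mathcal{A})p\cong p(\End(E)\otimes\mathcal{M})p\otimes H=\CC p\otimes H .
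\]
That is, $\phi(T_w)=p(1\otimes S_w)$ defines an isomorphism.

To evaluate this function, write $\sigma(w)=\sum_{m\in M}c_m\,mn$ and put $C=\sum c_m\tau(m)^{-1}$. Since $p(1\otimes m)=p(\tau(m)^{-1}\otimes1)$, we have
\[
\phi(T_w)=8^{\ell(w)/2}\,|M|^{-1}\sum_{m\in M}\tau(m)C\otimes e\,mn\,e .
\]
By Corollary \ref{Distinct}, the sets $\Gamma mn\Gamma$ partition $\Jt n\Jt$, and each has volume $4^{\ell(w)}/|M|$. This gives the support, and shows that $\phi(T_w)(n)=2^{-\ell(w)/2}C$. For $n=w_\alpha$ we have $C=(1+\tau(w_\alpha^2))/\sqrt2$, and for $n=2^\lambda$ we have $C=\mathrm{id}_E$. This proves (\ref{Values}).
\end{proof}

\noindent\textbf{Remark:} The functions in (\ref{Values}) are the generators $\frac{\epsilon}{\sqrt2}e_{w_\alpha}$ and $t_\lambda$ of \cite[Theorem 6.15]{K21}, so $\phi$ is the isomorphism found there. For $t_\lambda$ this is its definition. The first generator takes the value $\frac{\epsilon}{\sqrt2}R$ at $w_\alpha$, for an operator $R$ with $R^2=\tau(w_\alpha^2)$ and $R+R^{-1}=\epsilon\sqrt2$. This value equals $\frac12(1+R^2)$.

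\section{Representations Generated By $\tau$-isotypic Vectors}\label{Reps}

We denote by $\mathcal{R}(\Gt,\tau)$ the category of smooth $\Gt$-representations $V$ that are generated by their $\tau$-isotypic subspace $V^\tau$.

\begin{theorem}\label{Block}
A smooth $\Gt$-representation lies in $\mathcal{R}(\Gt,\tau)$ if and only if each of its irreducible subquotients is a subquotient of $\Ind i(\chi)$ for some unramified $\chi$. In particular, $\mathcal{R}(\Gt,\tau)$ is closed under subquotients.
\end{theorem}

We need two preliminary results. Let $\tau_T$ be the restriction of $\tau$ to $MT_1^*$, which is a compact normal subgroup of $\Tt$.

\begin{lemma}\label{TorusType}
The irreducible smooth $\Tt$-representations that contain $\tau_T$ are exactly the $i(\chi)$. This family is stable under conjugation by $\mathcal{W}$.
\end{lemma}

\begin{proof}
By (\ref{Five}), $T_1^*$ acts by distinct characters on the conjugates of $\tau\otimes1\otimes\chi$ under $2^\lambda$, $\lambda\in Y/\Yt$. So $i(\chi)$ is irreducible, and it contains $\tau_T$. Conversely, the central subgroup $2^{\Yt}$ acts on an irreducible representation by a character, which extends to an unramified $\chi$. If the representation contains $\tau_T$, then it contains $\tau\otimes1\otimes\chi$, so it is $i(\chi)$ by Frobenius reciprocity.

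By Lemma \ref{Sigma}, each $n\in\mathcal{W}$ is the product of a unit of $\mathcal{M}$ and an element commuting with $\mathcal{M}$. So $n$ acts on $\mathcal{M}$ by an inner automorphism. As $n$ also normalizes $T_1^*$, it fixes the isomorphism class of $\tau_T$.
\end{proof}

\begin{proposition}\label{Jacquet}
For a genuine smooth $\Gt$-representation $V$, the $M$-equivariant map $q:V^\Gamma\to(V_U)^{T_1^*}$ is bijective.
\end{proposition}

\begin{proof}
Put $y=2^{2\varrho}\in2^{\Yt}$, $L=\Gamma_{\Phi^+}$ and $L_-=T_1^*\Gamma_{\Phi^-}$, so that $e=e_Le_{L_-}$. By Theorem \ref{Tensor}, $ey^ke$ is invertible in $\mathcal{A}$, so $v\mapsto ey^kv$ is a bijection of $V^\Gamma$. As $k\to\infty$, the groups $y^{-k}L_-y^k$ decrease to $T_1^*$ and the groups $y^{-k}Ly^k$ increase to $U$. Hence for $v\in V^{T_1^*}$ and all large $k$,
\[
ey^kv=e_Ly^kv=y^ke_{y^{-k}Ly^k}v,\qquad\text{and so}\qquad q(ey^kv)=y^kq(v).
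\]
If $v\in V^\Gamma$, these formulas hold for all $k\geq0$.

Suppose $v\in V^\Gamma$ and $q(v)=0$. Then $e_{y^{-k}Ly^k}v=0$ for large $k$, so $ey^kv=0$ and $v=0$. Next, any element of $(V_U)^{T_1^*}$ is $q(v)$ for some $v\in V^{T_1^*}$. Take $k$ large and choose $v'\in V^\Gamma$ with $ey^kv'=ey^kv$. Applying $q$ gives $q(v')=q(v)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Block}]
Let $\mathfrak{s}$ be as in (B2), with $\rho=i(1)$. We claim that an irreducible representation $\pi$ lies in $\mathfrak{s}$ if and only if $\pi^\tau\neq0$. We may assume that $\pi$ is genuine. Then, by Proposition \ref{Jacquet}, $\pi^\tau\neq0$ if and only if $\pi_U$ contains $\tau_T$.

Suppose $\pi_U$ contains $\tau_T$. The isotypic subspaces of the $\Tt$-conjugates of $\tau_T$ add up to a nonzero $\Tt$-direct summand of $\pi_U$. It is finitely generated, so it has an irreducible quotient. This quotient contains $\tau_T$, so it is some $i(\chi)$ by Lemma \ref{TorusType}. Frobenius reciprocity gives $\pi\in\mathfrak{s}$. Conversely, suppose $\pi\in\mathfrak{s}$. By (B1) and Lemma \ref{TorusType}, $\pi$ embeds in some $\Ind i(\chi)$. Then $\pi_U$ maps onto $i(\delta^{1/2}\chi)$, and so contains $\tau_T$. This proves the claim.

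Now write a smooth representation $V$ as $V_1\oplus V_2$, as in (B2). We have $V_2^\tau=0$, since otherwise a copy of $\tau$ would generate a subrepresentation with an irreducible quotient containing $\tau$. The functor $V\mapsto V^\tau$ is exact, so the quotient of $V_1$ by the subrepresentation generated by $V_1^\tau$ has no irreducible subquotient containing $\tau$. By the claim this quotient is zero. Thus $V^\tau$ generates exactly $V_1$.
\end{proof}

\section{Local Shimura Correspondence}\label{Corr}

Write $\mathcal{R}(G',I')$ for the category of smooth $G'$-representations $V$ generated by $V^{I'}$. The functor $V\mapsto V^{I'}$ is an equivalence from this category to right $H$-modules (\cite{B76}, \cite[Theorem 4.3]{BK98}).

\begin{theorem}\label{Shimura}
The functor $V\mapsto\Hom_{\Jt}(\tau,V)$ is an equivalence from $\mathcal{R}(\Gt,\tau)$ to right $\mathcal{H}$-modules. Hence $\phi$ induces an equivalence between $\mathcal{R}(\Gt,\tau)$ and $\mathcal{R}(G',I')$.
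\end{theorem}

\begin{proof}
Let $\mathcal{P}$ be the $\Gt$-representation compactly induced from $\tau$. Its endomorphism algebra is $\mathcal{H}$, acting by convolution. Our functor is $\Hom_{\Gt}(\mathcal{P},-)$; it is exact and commutes with direct sums. The objects of $\mathcal{R}(\Gt,\tau)$ are the quotients of direct sums of copies of $\mathcal{P}$, and they form an abelian subcategory by Theorem \ref{Block}. So $\mathcal{P}$ is a finitely generated projective generator of this category, and Morita theory gives the first assertion. The second follows from Theorem \ref{HeckeIso}.
\end{proof}

\noindent\textbf{Remark:} Once the root subgroups $x_\alpha$ and the positive roots are fixed, the isomorphism of Theorem \ref{Tensor} involves no choices. So $\phi$ depends only on $\tau$, as was checked by a separate argument at the end of \cite{K21}.

\end{document}
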